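\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\textup{i}}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Coherent states beyond the Hilbert space]
{\bf Fourier transformation and coherent states\\[1mm] beyond the Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The integro-differential equation for the harmonic oscillator coherent states associated with
the ordinary and fractional Fourier transformations is solved without the normalizability
condition. On the real axis the known state is shown to be the only solution, with no
assumption on growth. When the boundary conditions are removed, infinitely many new solutions
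are found as Barnes type integrals of parabolic cylinder functions. Together with the coherent
state they are proved to form a basis of all solutions with analytic time evolution.
This answers a question of Spiridonov.
\end{abstract}

\maketitle

\tableofcontents

\section{Twisted lowering operators}

Let us take the ladder operators and the number operator of the harmonic oscillator,
$$
a=\frac{\partial_x+x}{\sqrt2},\qquad a^+=\frac{-\partial_x+x}{\sqrt2},\qquad
N=a^+a=\tfrac12(-\partial_x^2+x^2-1),
$$
and put $U_\varphi=e^{-\I\varphi N}$, $\varphi\in\R$. The operators $A=U_\varphi^{-1}a$ and
$A^+=a^+U_\varphi$ satisfy the same relations $[A,A^+]=1$, $A^+A=N$. Their coherent states are
the eigenfunctions of $A$,
\begin{equation}
a\psi=\alpha U_\varphi\psi,\qquad \alpha\in\CC.
\label{main}\end{equation}
For $\sin\varphi\neq0$ this is the integro-differential equation
\begin{equation}
\psi'(x)+x\psi(x)=\sqrt2\,\alpha\int_{-\infty}^\infty\K(x,y;\varphi)\psi(y)dy
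\label{IDE}\end{equation}
with the Mehler kernel (the principal branch of the root is taken)
$$
\K(x,y;t)=\frac{1}{\sqrt{\pi(1-e^{-2\I t})}}
\exp\Big(\I\frac{(x^2+y^2)\cos t-2xy}{2\sin t}\Big).
$$
At $\varphi=\mp\pi/2$ the kernel equals $e^{\pm\I xy}/\sqrt{2\pi}$, and $U_\varphi$ is the Fourier
transformation $\mathcal F^{\pm1}$.

Equation \eqref{IDE} was introduced by Spiridonov in \cite{S20}. He showed that its solutions in
$\mathrm L^2(\R)$ are the multiples of
\begin{equation}
\psi_*(x)=\sum_{n=0}^\infty\frac{\alpha^n}{n!}e^{-\I\varphi n(n-1)/2}D_n(\sqrt2x),
\label{psistar}\end{equation}
a state of the Titulaer-Glauber type \cite{TG}. Here $D_\nu$ is the parabolic cylinder function,
which is a Hermite function for $\nu=0,1,\ldots$. In the Fourier case $\psi_*$ is a superposition
of four canonical coherent states. Later he treated all rational $\varphi/\pi$ and expressed the
superposition coefficients through Gauss sums \cite{S21}.

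Two problems were posed in \cite{S20}. The first is to describe the solutions in wider functional
spaces, and it was raised again in \cite{S21}. The second is to find the general solution, which
should be related to $\psi_*$ as the parabolic cylinder functions are related to the bound states
of the oscillator. We know of no later work on these problems, and we solve both below.

The results are formulated as statements (I)--(IV). The main one is (II). It gives the general
solution as a series $c_*\psi_*+\sum_{j\in\Z}c_j\psi_j$ in the integrals \eqref{Psij}, with formulas
for the coefficients and an exact description of the sequences which occur.

For $\alpha=0$ or $\varphi=0$ equation \eqref{main} is a first order differential equation. Complex
conjugation changes $(\alpha,\varphi)$ to $(\bar\alpha,-\varphi)$. Therefore we fix $\alpha\neq0$ and
$\varphi>0$. The letter $C$ denotes positive constants, which may depend on $\alpha,\varphi$ and may
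change from line to line.

\section{Solutions on the real axis}

Let first $\psi$ be a tempered distribution. It is determined by its coefficients $b_n$ with respect
to the orthonormal Hermite functions. Equation \eqref{main} gives
$\sqrt{n+1}\,b_{n+1}=\alpha e^{-\I\varphi n}b_n$, so $\psi$ is a multiple of $\psi_*$. This is the
argument of \cite{S20}.

Now let $\sin\varphi\ne0$ and let us assume only what is needed to write \eqref{IDE}. Namely, $\psi$ is
differentiable on $\R$, and for each real $x$ the improper integral converges and the equality holds.
We apply Riemann's method from the theory of trigonometric series \cite[Chs.~IX, XVI]{Z}.
With $f(y)=e^{\frac{\I}{2}y^2\cot\varphi}\psi(y)$ and $\xi=x/\sin\varphi$ the equation reads
\begin{equation}
\int_{-\infty}^\infty e^{-\I\xi y}f(y)dy=J(\xi):=
\frac{d}{d\xi}\big(m_1(\xi)\psi(\xi\sin\varphi)\big)+m_2(\xi)\psi(\xi\sin\varphi),
\label{J}\end{equation}
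where $m_1,m_2$ are smooth. Integrating twice, we get a function $H$ with $H''=J$. This equality
holds pointwise, and also when all derivatives are taken in the sense of distributions.

Convergence at $\xi=0$ implies that $f$ has a bounded primitive. Hence $f$ and $\psi$ are tempered
distributions. Let $\chi$ be the indicator function of $[-1,1]$ and
$$
G(\xi)=-\int_{-\infty}^\infty f(y)\frac{e^{-\I\xi y}-(1-\I\xi y)\chi(y)}{y^2}dy.
$$
Integration by parts shows that this integral converges locally uniformly. So $G$ is continuous, and
the distribution $G''$ is the Fourier transform of $f$. Further,
$$
\frac{G(\xi+2h)-2G(\xi)+G(\xi-2h)}{4h^2}
=\int_{-\infty}^\infty e^{-\I\xi y}f(y)\frac{\sin^2hy}{h^2y^2}dy.
$$
The function $(\sin y/y)^2$ has bounded variation. By Abel's test the last integral converges
uniformly in $h$, and so it tends to $J(\xi)$ as $h\to0$.

Schwarz's theorem says that a continuous function whose second symmetric derivative vanishes
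everywhere is linear. Thus $G-H$ is linear, and \eqref{J} holds in the sense of distributions.
This brings us back to the tempered case and proves the following.

\smallskip
{\bf (I)} {\em Let $\sin\varphi\neq0$. Every differentiable function satisfying \eqref{IDE} at all
real $x$, with the integral understood as an improper one, is a multiple of $\psi_*$. The same is true
of every tempered distribution satisfying \eqref{main}, for any $\varphi$.}

\section{Evolution without boundary conditions}\label{SecEvol}

Statement (I) shows that integration over the real axis is itself a boundary condition. Indeed,
the integral diverges on the non-normalizable solutions of $N\phi=\nu\phi$, on which $U_\varphi$ should
act as multiplication by $e^{-\I\varphi\nu}$. To remove this condition we return to the Schr\"odinger
equation
\begin{equation}
\I\partial_t\Psi(x,t)=N\Psi(x,t).
\label{Sch}\end{equation}

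Let us solve it by a power series in $x$, as one does for the heat equation \cite{W}. Suppose that
$u(t)=\Psi(0,t)$ and $v(t)=\partial_x\Psi(0,t)$ are given holomorphic functions in a domain $\Omega$.
For $\Psi=\sum p_n(t)x^n$ we have $p_0=u$, $p_1=v$ and
$$
(n+2)(n+1)p_{n+2}=p_{n-2}-p_n-2\I p_n',\qquad p_{-1}=p_{-2}=0.
$$
Let $|u|,|v|\leq M$ in a closed disc $|t-t_0|\leq\delta$ lying in $\Omega$, and let $K^2=5+2/\delta$.
Cauchy's inequalities and induction on $n$ give
$$
|p_n^{(k)}(t_0)|\leq MK^n\frac{(k+m)!}{n!\,\delta^k},\qquad m=[n/2].
$$
In the induction step one uses $n(n-1)\leq4m(m+1)$. Since $n!\geq m!^2$, we get
\begin{equation}
|\Psi(x,t_0)|\leq M(1+K|x|)e^{K^2|x|^2}.
\label{CK}\end{equation}
So each pair $u,v$ defines a unique solution holomorphic in $\CC\times\Omega$. Locally uniform
convergence of such pairs implies that of the solutions.

We call a function $\psi$ {\em admissible} if $\psi=\Psi(\cdot,0)$ for a solution of \eqref{Sch}
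holomorphic in $\CC\times\Omega$, where $\Omega$ is some open rectangle containing $[0,\varphi]$.
For this it is enough that $\Psi$ be analytic near the segment $x=0$, $0\le t\le\varphi$. Nothing is
assumed as $x\to\infty$. The solution $\Psi$ is unique, because
$\partial_t^k\Psi(\cdot,0)=(-\I N)^k\psi$, and we put
\begin{equation}
U_\varphi\psi:=\Psi(\cdot,\varphi).
\label{Udef}\end{equation}
Mere smoothness in $t$ would not give uniqueness, as is known from Tychonoff's example for the heat
equation \cite{W}. All solutions of $N\phi=\nu\phi$, $\nu\in\CC$, are admissible, and
$U_\varphi\phi=e^{-\I\varphi\nu}\phi$. By the {\em general solution} of \eqref{main} we mean the set of all
its admissible solutions.

The operator \eqref{Udef} is still given by the Mehler kernel, but on another contour. Let
$\ell=e^{\pi\I/4}\R$, oriented upwards, and
\begin{equation}
\Phi(x,t)=\int_\ell\K(x,y;t)\psi(y)dy.
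\label{Mehler}\end{equation}
Such rotated Fresnel integrals are used, for instance, in the theory of superoscillations \cite{ABCS}.
Let $\psi$ be entire, with $|\psi(y)|\leq Ce^{b|y|^2}$ for some $b$. For small $t$ with
$|\arg t|<\pi/3$ the integral converges and satisfies \eqref{Sch}. Completing the square and moving
the contour, we find
\begin{equation}
\Phi(x,t)=\frac{e^{\frac{\I}{2}(t-x^2\tan t)}}{\sqrt{\pi\cos t}}\int_{-\infty}^\infty e^{-r^2}
\psi\Big(\frac{x}{\cos t}+r\sqrt{2\I\tan t}\Big)dr.
\label{Poisson}\end{equation}
This integral does not depend on the sign of $\sqrt{2\I\tan t}$. Hence $\Phi$ is holomorphic in a full
disc around $t=0$, whose radius depends only on $b$, and $\Phi(x,0)=\psi(x)$.

For admissible $\psi$ it follows that $\Phi=\Psi$. By \eqref{CK} one value of $b$ serves all
$\Psi(\cdot,t)$, $0\leq t\leq\varphi$. Therefore $U_\varphi\psi$ is obtained from $\psi$ by finitely many
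absolutely convergent integrations \eqref{Mehler}.

Let us check that \eqref{Udef} agrees with the usual definition when an admissible $\psi$ is a tempered
distribution on $\R$. For small $t$ with $\arg t=-\pi/4$, the kernel decays faster than $\psi$ grows
in the two acute sectors between $\R$ and $\ell$. So $\ell$ can be replaced by $\R$, and $\Psi(\cdot,t)$
is the usual $e^{-\I tN}\psi$. Both functions are holomorphic in $t$ in the lower half of $\Omega$, so they
coincide there. It remains to let $t\to\varphi$.

\section{Reduction to a differential-difference equation}\label{SecRed}

Let $\psi$ be an admissible solution of \eqref{main}. Since $[N,a]=-a$, the function
$$
E(x,t)=e^{\I t}a\Psi(x,t)-\alpha\Psi(x,t+\varphi)
$$
satisfies \eqref{Sch}. It vanishes at $t=0$, and so it vanishes identically:
\begin{equation}
a\Psi(x,t)=\alpha e^{-\I t}\Psi(x,t+\varphi).
\label{shift}\end{equation}
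Step by step this relation continues $\Psi$ to the right along a strip $S_\rho=\{|\Im t|<\rho\}$,
$\rho>0$. From \eqref{Sch} we have
$$
E(0,t)=\frac{e^{\I t}v(t)}{\sqrt2}-\alpha u(t+\varphi),\qquad
\partial_xE(0,t)=-\sqrt2\,\I e^{\I t}u'(t)-\alpha v(t+\varphi).
$$
These two expressions vanish if and only if
\begin{gather}
v(t)=\sqrt2\,\alpha e^{-\I t}u(t+\varphi),\label{v}\\
u'(t)=\I\gamma e^{-2\I t}u(t+2\varphi),\qquad\gamma:=\alpha^2e^{-\I\varphi}.\label{DDE}
\end{gather}
Repeated integration of \eqref{DDE} continues $u$ to the left, that is, to the whole strip.

Conversely, let $u$ be a holomorphic solution of \eqref{DDE} in $S_\rho$. We define $v$ by \eqref{v} and
construct $\Psi$ from $u$ and $v$. Then $E$ has zero data at $x=0$, so $E=0$. Thus the admissible
solutions of \eqref{main} correspond one-to-one to the solutions of \eqref{DDE} holomorphic in some
strip $S_\rho$.

Equation \eqref{DDE} belongs to the family $g'(s)=e^{ps+q}g(s-1)$. For real $p>0$ it was studied by
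de Bruijn \cite{dB}, after related work of Mahler \cite{Ma}. From \cite{dB} we take the idea of using
integrals of the gamma function together with the adjoint equation (see also \cite{HT} for expansions
of solutions of other such equations). In our case $p$ is purely imaginary and the coefficient is
periodic. For periodic delay equations the Floquet solutions need not be complete \cite{HVL}, so the
completeness of a system of solutions has to be proved directly.

\section{Barnes type integrals}

Let $\mathcal C_\sigma$, $\sigma\in\R$, be the contour which comes from $e^{3\pi\I/4}\infty$ along a ray to
the point $\sigma+\I$ and then goes horizontally to $+\infty+\I$. Fix $\lambda$ with $e^\lambda=-\alpha$.
For $j\in\Z$ we define
\begin{equation}
\Psi_j(x,t)=\int_{\mathcal C_\sigma}\Gamma(-\nu)D_\nu\big((-1)^j\sqrt2x\big)
e^{(\lambda+\pi\I j-\I t)\nu-\I\varphi\nu(\nu-1)/2}d\nu,
\label{Psij}\end{equation}
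and put $\psi_j(x)=\Psi_j(x,0)$, $u_j(t)=\Psi_j(0,t)$. We shall use the formulas \cite[Ch.~12]{DLMF}
\begin{gather*}
ND_\nu(\pm\sqrt2x)=\nu D_\nu(\pm\sqrt2x),\qquad aD_\nu(\pm\sqrt2x)=\pm\nu D_{\nu-1}(\pm\sqrt2x),\\
D_\nu(0)=\frac{2^{\nu/2}\sqrt\pi}{\Gamma(\frac{1-\nu}{2})},\qquad
D_\nu'(0)=-\frac{2^{(\nu+1)/2}\sqrt\pi}{\Gamma(-\frac\nu2)}.
\end{gather*}
By the duplication formula $u_j(t)=\int_{\mathcal C_\sigma}W_j(\nu)e^{-\I\nu t}d\nu$, where
$$
W_j(\nu)=2^{-\nu/2-1}\Gamma(-\nu/2)e^{(\lambda+\pi\I j)\nu-\I\varphi\nu(\nu-1)/2}.
$$
This function has no zeros, has simple poles at $\nu=0,2,4,\ldots$, and satisfies
\begin{equation}
\nu W_j(\nu)=-\gamma e^{-2\I\varphi(\nu-2)}W_j(\nu-2).
\label{Wrec}\end{equation}

We need estimates which are uniform in $j$. If $z$ is at distance at least $1/4$ from the poles of
$\Gamma$, then for all $z'\in\CC$
\begin{equation}
|\Gamma(z)/\Gamma(z')|\leq(2+|z|+|z'|)^{C(1+|z-z'|)}.
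\label{Gamma}\end{equation}
Indeed, outside the discs of radius $1/4$ around the poles, the Stirling and reflection formulas give
$|\Gamma'(\zeta)/\Gamma(\zeta)|\leq C\log(2+|\zeta|)$. We integrate this bound along the segment $[z,z']$,
going round the discs by the shorter arcs. For $z'$ inside a disc we apply the maximum principle to
$1/\Gamma$.

Let $\Lambda(z)$ denote any function of the form $C\exp(C\log^2(2+|z|))$. It grows more slowly than
$e^{\varepsilon|z|}$ for each $\varepsilon>0$. Using $2+|z|+|r|\le(2+|z|)(1+|r|)$ and completing the square,
we get
\begin{equation}
\int_{-\infty}^\infty e^{-\varphi r^2/2}(2+|z|+|r|)^{C(1+|r|)}dr\leq\Lambda(z).
\label{Gauss}\end{equation}

Now put
\begin{equation}
\nu_j=\frac{\pi j}{\varphi},\qquad \kappa_0=1,\qquad
\kappa_j=\Big(\frac{e|\alpha|^2}{|\nu_j|}\Big)^{\nu_j/2},\quad j\neq0.
\label{kappa}\end{equation}
By the Stirling and reflection formulas, $(1+|j|)^{1/2}|W_j(\nu_j+\I)|/\kappa_j$ lies between two positive
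constants. With $\lambda_1=\lambda+(\I\varphi-\log2)/2$ we have
\begin{equation}
\frac{W_j(\nu+w)}{W_j(\nu)}=\frac{\Gamma(-\frac{\nu+w}{2})}{\Gamma(-\frac\nu2)}
e^{-\I\varphi w^2/2-\I\varphi(\nu-\nu_j)w+\lambda_1w}.
\label{ratio}\end{equation}

Take $\sigma=\nu_j$. On the slanted part of the contour we use \eqref{ratio} with $\nu=\nu_j+\I$ and
$w=e^{3\pi\I/4}r$. The exponential has modulus at most $e^{-\varphi r^2/2+Cr}$, so \eqref{Gamma} and
\eqref{Gauss} apply.

On the horizontal part, \eqref{ratio} gives $|W_j(\nu)|\leq\kappa_j\Lambda(j)$ for $\nu-\nu_j-\I\in[0,2]$.
For $\Im\nu=1$ the $k$-th smallest of the numbers $|\nu+2|,\ldots,|\nu+2n|$ is at least $\max(1,k-1)$.
Hence \eqref{Wrec} gives $|W_j(\nu+2n)|\leq C^n|W_j(\nu)|/(n-1)!$. As a result, for each fixed $b\geq0$,
\begin{equation}
\int_{\mathcal C_{\nu_j}}|W_j(\nu)|e^{b|\nu-\nu_j|}|d\nu|\leq\kappa_j\Lambda(j).
\label{West}\end{equation}
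In particular, uniformly for $t$ in a compact set,
\begin{equation}
|u_j(t)|\leq\kappa_j\Lambda(j)e^{\nu_j\Im t}.
\label{uest}\end{equation}

For $\Im\nu\geq1$ the ratio $D_\nu'(0)/D_\nu(0)$ grows at most polynomially, by \eqref{Gamma}. Then
\eqref{CK} with $\delta=1$ gives $|D_\nu(\sqrt2x)/D_\nu(0)|\leq Ce^{2|\nu|}$ for $x$ in a compact set. So
\eqref{Psij} is an entire function of $x$ and $t$ satisfying \eqref{Sch}. By Cauchy's theorem it does not
depend on $\sigma$.

Let us apply $a$ under the integral sign, use $\nu\Gamma(-\nu)=-\Gamma(1-\nu)$, and replace $\nu$ by
$\nu+1$. We obtain
$$
a\Psi_j(x,t)=-e^{\lambda-\I t}\Psi_j(x,t+\varphi),
$$
which is \eqref{shift}. Thus every $\psi_j$ is an admissible solution of \eqref{main}.

The function $\psi_*$ is one too. Its evolution $\Psi_*$ is obtained by replacing $\alpha$ with
$\alpha e^{-\I t}$ in \eqref{psistar}. The series converges by \eqref{CK}, since
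$|D_n(0)|+|D'_n(0)|\le\sqrt{(n+1)!}$. It corresponds to the periodic solution of \eqref{DDE},
$$
u_*(t)=\sum_{m=0}^\infty\beta_me^{-2\I mt},\qquad
\beta_m=\frac{(-\alpha^2/2)^m}{m!}e^{-\I\varphi m(2m-1)}.
$$

\section{The expansion coefficients}

Let $u$ be any solution of \eqref{DDE} holomorphic in $S_\rho$. Gronwall's inequality for the maximum of
$|u|$ on $[t,2\varphi]$ gives $|u(t)|\leq Ce^{|\gamma t|}$, $t\leq0$. So the Laplace transform
$$
\tilde u(\nu)=\int_{-\infty}^0e^{\I\nu t}u(t)dt,\qquad\Im\nu<-|\gamma|,
$$
exists and is bounded on each horizontal line. Equation \eqref{DDE} becomes
\begin{gather}
\nu\tilde u(\nu)+\gamma e^{-2\I\varphi(\nu-2)}\tilde u(\nu-2)=Q(\nu),\label{Laplace}\\
Q(\nu):=-\I u(0)-\gamma\int_{-2\varphi}^0e^{\I(\nu-2)t}u(t+2\varphi)dt.\nonumber
\end{gather}
The function $Q$ is entire, and
\begin{equation}
|Q(\nu)|\leq Ce^{2\varphi|\Im\nu|}\max_{[0,2\varphi]}|u|.
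\label{Qest}\end{equation}

The functions $Y_j(\nu)=1/(\nu W_j(\nu))$ are entire as well. They decay like $e^{-\varphi r^2/2+o(r^2)}$
along the lines $\nu=\nu'+e^{\pi\I/4}r$, locally uniformly in $\nu'$. By \eqref{ratio},
\begin{equation}
W_j(\nu)Y_j(\nu+w)=-\frac{\Gamma(-\frac\nu2)}{2\Gamma(1-\frac{\nu+w}{2})}
e^{\I\varphi w^2/2+\I\varphi(\nu-\nu_j)w-\lambda_1w}.
\label{WY}\end{equation}

Put $B=\tilde u/W_0$ and $F=Y_0Q$. Relations \eqref{Wrec} and \eqref{Laplace} give
\begin{equation}
B(\nu)-B(\nu-2)=F(\nu).
\label{diff}\end{equation}
By \eqref{Wrec}, $W_0(\nu-2n)$ grows factorially as $n\to\infty$. Hence $B(\nu-2n)\to0$ and
\begin{equation}
B(\nu)=\sum_{n=0}^\infty F(\nu-2n).
\label{Bsum}\end{equation}
This series converges locally uniformly in $\CC$. So $B$ is entire, and $\tilde u=W_0B$ is meromorphic
with at most simple poles at $0,2,4,\ldots$.

We now define
\begin{equation}
c_j(u)=\frac1{4\pi}\int_\ell Y_j(\nu)Q(\nu)d\nu,\qquad
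c_*(u)=-\I\sum_{n=0}^\infty Y_0(-2n)Q(-2n).
\label{coeff}\end{equation}
By \eqref{Qest} these functionals are continuous with respect to uniform convergence on $[0,2\varphi]$.
Since $\nu W_0(\nu)\to-1$ as $\nu\to0$, we have
$c_*(u)=-\I B(0)=\I\operatorname{Res}_{\nu=0}\tilde u$. From \eqref{diff} and Cauchy's theorem,
\begin{equation}
4\pi c_j(u)=\lim_{T\to\infty}\Big(\int_{\zeta-2}^{\zeta}-\int_{-\zeta-2}^{-\zeta}\Big)
\frac{\tilde u(\nu)}{W_j(\nu)}d\nu,\qquad\zeta=e^{\pi\I/4}T.
\label{ends}\end{equation}
A summand of $\tilde u$ which is bounded on these segments does not contribute to the limit.

Let us evaluate the functionals on our solutions. Their transforms are
$$
\tilde u_*(\nu)=\sum_{m=0}^\infty\frac{\beta_m}{\I(\nu-2m)},\qquad
\tilde u_k(\nu)=\int_{\mathcal C_0}\frac{W_k(\nu')d\nu'}{\I(\nu-\nu')}.
$$
The second formula holds below the contour, and in particular near $\nu=0$. On continuation to the
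region above the contour, the residue term $2\pi W_k(\nu)$ is added to the same integral. The series and
the integral are bounded on the segments in \eqref{ends}. The residue term contributes
$2\pi\int_{\zeta-2}^\zeta e^{\pi\I(k-j)\nu}d\nu=4\pi\delta_{jk}$. We have obtained the biorthogonality
relations
\begin{equation}
c_j(u_k)=\delta_{jk},\qquad c_j(u_*)=c_*(u_k)=0,\qquad c_*(u_*)=1.
\label{biorth}\end{equation}

To estimate $c_j(u)$, we introduce the entire functions $y_j(t)=\int_\ell Y_j(\nu)e^{\I\nu t}d\nu$.
Relation \eqref{Wrec} means that $\nu Y_j(\nu)=-\gamma e^{-2\I\varphi\nu}Y_j(\nu+2)$. So they satisfy the
adjoint equation
$$
y_j'(t)=-\I\gamma e^{-2\I(t-2\varphi)}y_j(t-2\varphi).
$$
For all $t\in S_\rho$ we have
\begin{equation}
4\pi\I\,c_j(u)=y_j(t)u(t)-\I\gamma\int_{t-2\varphi}^te^{-2\I s}y_j(s)u(s+2\varphi)ds.
\label{bilinear}\end{equation}
Indeed, at $t=0$ this is the definition \eqref{coeff}, and the derivative of the right-hand side vanishes.

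In the integral for $y_j$ we move the contour to $\nu_j+\I+\ell$. Then \eqref{WY} with $\nu=\nu_j+\I$,
together with \eqref{Gamma} and \eqref{Gauss}, gives
$|y_j(t)|\leq\kappa_j^{-1}\Lambda(j)e^{-\nu_j\Im t}$ on compact sets. Taking
$t=\I\rho'\operatorname{sgn}j$ in \eqref{bilinear}, we get
\begin{equation}
\kappa_j|c_j(u)|\leq\Lambda(j)e^{-\rho'|\nu_j|},\qquad 0<\rho'<\rho,
\label{cest}\end{equation}
where $\Lambda$ depends on $u$ and $\rho'$.

\section{The general solution}

It remains to show that no solutions are missing. Suppose that $c_*(u)=0$ and $c_j(u)=0$ for all $j$.
We shall prove that $\tilde u$ is an entire function of exponential type, and deduce that $u=0$.

The function $Y_0$ vanishes at $2,4,6,\ldots$. Hence \eqref{diff} gives $B(2m)=B(0)=0$ for all
$m\geq0$, and $\tilde u=W_0B$ is entire. To estimate it, consider the entire functions
$$
R_j(\nu)=\frac12\int_{\nu+1+\ell}\frac{F(\nu')e^{\pi\I j(\nu-\nu')}}{1-e^{\pi\I(\nu-\nu')}}d\nu',
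\qquad j\in\Z.
$$
On the contour the modulus of the denominator is bounded below by a positive absolute constant.
Replacing $\nu$ by $\nu-2$ leaves the integrand unchanged and moves the contour across the single pole
$\nu'=\nu$. Therefore
$$
R_j(\nu)-R_j(\nu-2)=F(\nu).
$$
In the difference $R_j-R_{j+1}$ the denominator cancels, and
$$
R_j(\nu)-R_{j+1}(\nu)=2\pi c_j(u)e^{\pi\I j\nu}=0.
$$
So all $R_j$ are equal to one function $R$, and in the formula
$$
W_0(\nu)R(\nu)=\frac12\int_{1+\ell}\frac{W_j(\nu)Y_j(\nu+w)Q(\nu+w)}{1-e^{-\pi\I w}}dw
$$
we may choose $j$ depending on $\nu$.

For $w=1+e^{\pi\I/4}r$ the main terms of the exponent in \eqref{WY} have the real part
\begin{multline*}
\Re\big(\tfrac{\I}{2}\varphi w^2+\I\varphi(\nu-\nu_j)w\big)\\
=-\tfrac12\varphi r^2-\varphi\Im\nu-\frac{\varphi r}{\sqrt2}(1+\Re\nu+\Im\nu-\nu_j).
\end{multline*}
We choose $j$ so that $|\Re\nu+\Im\nu-\nu_j|\leq\pi/\varphi$. Then the last term is $O(|r|)$ uniformly in
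$\nu$. Estimates \eqref{Gamma}, \eqref{Gauss} and \eqref{Qest} now yield
\begin{equation}
|W_0(\nu)R(\nu)|\leq\Lambda(\nu)e^{3\varphi|\Im\nu|}
\label{Rest}\end{equation}
for all $\nu$ at distance at least $1/2$ from the points $0,2,4,\ldots$.

Because $W_0(\nu-2n)$ grows factorially, \eqref{Rest} implies that $R(\nu-2n)\to0$. Hence $R$ is the sum
of the series \eqref{Bsum}, that is, $R=B$. So \eqref{Rest} is a bound for the entire function $\tilde u$.
By the maximum principle it extends to the excluded discs, and $\tilde u$ has exponential type.

On the line $\Im\nu=-|\gamma|-1$ the function $\tilde u$ is the Fourier transform of the square
integrable function equal to $e^{(|\gamma|+1)t}u(t)$ for $t<0$ and to zero for $t>0$. The Paley-Wiener
theorem \cite[Thm.~19.3]{Ru} states that an entire function of exponential type which is square
integrable on the real line is the Fourier transform of a function with compact support. Thus $u(t)=0$
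for large negative $t$, and by analyticity $u=0$.

Now we can collect the results. For a sequence $(c_j)_{j\in\Z}$ put
\begin{equation}
\rho(c)=\liminf_{|j|\to\infty}\frac{-\log(\kappa_j|c_j|)}{|\nu_j|},\qquad -\log0:=+\infty.
\label{rho}\end{equation}
If $\rho(c)>0$, then by \eqref{uest} the series $c_*u_*+\sum c_ju_j$ converges absolutely and locally
uniformly in $S_{\rho(c)}$. By \eqref{v} and \eqref{CK} so does the series $c_*\Psi_*+\sum c_j\Psi_j$ in
$\CC\times S_{\rho(c)}$. It defines an admissible solution, whose coefficients are recovered by
\eqref{biorth}.

Conversely, let $u$ solve \eqref{DDE} in $S_\rho$. By \eqref{cest} its coefficients satisfy
$\rho(c)\geq\rho$. Subtract the corresponding series from $u$. By \eqref{biorth} all functionals
\eqref{coeff} vanish on the difference, so the difference is zero. We have proved the main statement.

\smallskip
{\bf (II)} {\em Let $\alpha\neq0$, $\varphi>0$. The admissible solutions of $a\psi=\alpha U_\varphi\psi$ are
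exactly the functions
\begin{equation}
\psi(x)=c_*\psi_*(x)+\sum_{j\in\Z}c_j\psi_j(x),\qquad c_*,c_j\in\CC,\quad\rho(c)>0.
\label{general}\end{equation}
The series converges absolutely and locally uniformly in $\CC$. Its coefficients are unique and are
given by \eqref{coeff}. The widest strip $S_\rho$ in which the evolution of $\psi$ is holomorphic has
$\rho=\rho(c)$.}
\smallskip

Combining this with (I) and the last paragraph of Section \ref{SecEvol}, we see that \eqref{general} is
normalizable, or even tempered on $\R$, if and only if all $c_j$ vanish. So the result of \cite{S20} is
recovered by imposing the boundary condition on the general solution.

\section{Special cases}

Let us show that the new functions satisfy equation \eqref{IDE} itself, once the contour is turned
through $\pi/4$. Consider the growth condition
\begin{equation}
|\psi(y)|\leq C_\varepsilon e^{\varepsilon|y|^2},\quad y\in\ell,\qquad\text{for every }\varepsilon>0.
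\label{sub}\end{equation}
Under this condition the integral \eqref{Mehler} is holomorphic in the vertical strip $0<\Re t<\pi/2$,
where $\Re\cot t>0$.

If $N\phi=\nu\phi$, then $g(r)=\phi(e^{\pi\I/4}r)$ satisfies $g''=-(r^2+\I(2\nu+1))g$. Put
$m=(1+|2\nu+1|)^{1/2}$ and $\mathcal E=|g'|^2+(r^2+m^2)|g|^2$. Then
$$
|\mathcal E'|\leq4m^2|gg'|+2|r||g|^2\leq(2m+1)\mathcal E.
$$
Hence $|g(r)|^2\le\mathcal E(0)e^{(2m+1)|r|}$, and
$$
|\phi(y)|\leq(|\phi(0)|+|\phi'(0)|)e^{\varepsilon|y|^2+C_\varepsilon(1+|\nu|)},\qquad y\in\ell.
$$
It follows that $\psi_*$ satisfies \eqref{sub}. By \eqref{West} we also have
$|\psi_j(y)|\leq\kappa_je^{\varepsilon|y|^2+C_\varepsilon(1+|j|)}$ on $\ell$. So every series \eqref{general}
with $\rho(c)=\infty$ satisfies \eqref{sub}. For such a series $\Phi=\Psi$ in the whole vertical strip.

Conversely, let $0<\varphi<\pi/2$. Suppose that a differentiable function on $\ell$ satisfies \eqref{sub}
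and $a\psi=\alpha\Phi(\cdot,\varphi)$. The right-hand side is entire and bounded by $Ce^{b|x|^2}$ for some
$b$. Integrating the first order equation, we see that $\psi$ extends to an entire function with a bound
of the same kind.

By \eqref{Poisson}, $\Phi$ is then holomorphic near $t=0$ as well, so $\psi$ is an admissible solution.
The vertical strip is wider than $\varphi$. Therefore the continuation of Section \ref{SecRed} extends
$u$ to the whole plane, and $\rho(c)=\infty$.

In the Fourier case $\varphi=\pi/2$ we use the identity
$$
\Phi(x\sin t,t)=\frac{e^{\frac{\I}{4}x^2\sin2t}}{\sqrt{\pi(1-e^{-2\I t})}}
\int_\ell e^{-\I xy-\frac12|y|^2\cot t}\psi(y)dy
$$
and let $t$ increase to $\pi/2$. This gives the following result.

\smallskip
{\bf (III)} {\em For $0<\varphi<\pi/2$ the differentiable solutions of
$$
\psi'(x)+x\psi(x)=\sqrt2\,\alpha\int_\ell\K(x,y;\varphi)\psi(y)dy,\qquad x\in\ell,
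$$
subject to \eqref{sub} are exactly the series \eqref{general} with $\rho(c)=\infty$. For $\varphi=\pi/2$
all series with $\rho(c)=\infty$, and in particular all $\psi_j$, satisfy
\begin{equation}
\psi'(x)+x\psi(x)=\frac{\alpha}{\sqrt\pi}\lim_{\varepsilon\to0^+}
\int_\ell e^{-\I xy-\varepsilon|y|^2}\psi(y)dy,\qquad x\in\CC.
\label{FourierEq}\end{equation}}

On $\mathrm L^2(\R)$ the identity $\mathcal F^4=1$ reduces the Fourier case to a differential equation of
the fourth order. Let us see why this does not limit the number of solutions. It was noted in
\cite{S95} that $e^{\pi\I N}$ differs from the parity operator on non-normalizable functions. In our
case \eqref{Psij} shows that $\Psi_j(x,t)=\Psi_0((-1)^jx,t-\pi j)$. So for any $\varphi$
$$
(U_\pi\psi_j)(-x)=\psi_{j-1}(x),\qquad U_{2\pi}\psi_j=\psi_{j-2},\qquad U_{2\pi}\psi_*=\psi_*.
$$
A full turn of the phase plane shifts the basis. For $\varphi=\pi/2$ four iterations of \eqref{shift} give
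$$
a^4\psi_*=-\alpha^4\psi_*,\qquad a^4\psi_j=-\alpha^4\psi_{j-2}.
$$
The first equality leads to the four-term superposition of \cite{S20}. The second is an infinite chain
which does not close.

Finally, let us find all solutions \eqref{general} which satisfy a linear differential equation with
polynomial coefficients. We write it as $P\psi=0$, where $P=\sum p_{kl}(a^+)^ka^l\neq0$. The function
$\sum p_{kl}e^{\I(l-k)t}(a^+)^ka^l\Psi$ satisfies \eqref{Sch} and vanishes at $t=0$, so it vanishes for all
$t$. Hence all the functions $\Psi(\cdot,2\pi n)$ lie in the finite-dimensional kernel of $P$.

The coefficient of $\psi_j$ in $\Psi(\cdot,2\pi n)$ is $c_{j+2n}$. So the sequence $c_j$ satisfies a
nontrivial recurrence with constant coefficients on all of $\Z$. A nonzero solution of such a recurrence
cannot decay faster than every exponential as $j\to-\infty$. But $|c_j|\leq C/\kappa_j$ does decay in this
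way. Thus all $c_j=0$.

For $\psi_*$ put $q=e^{-\I\varphi}$. Equating to zero the coefficient of $D_n(\sqrt2x)$ in $P\psi_*$, we get
$$
\sum_{k,l}p_{kl}\,\alpha^{l-k}q^{(l-k)(l-k-1)/2}\,q^{(l-k)n}\,n(n-1)\cdots(n-k+1)=0,\qquad n\geq0.
$$
If $q$ is not a root of unity, the sequences $q^{dn}n(n-1)\cdots(n-k+1)$, $d\in\Z$, $k\geq0$, are linearly
independent, which forces $P=0$. If $q^n=1$, then $a^n\psi_*$ is proportional to $\psi_*$ by \eqref{shift}.

\smallskip
{\bf (IV)} {\em A nonzero admissible solution of \eqref{main} satisfies a nontrivial homogeneous linear
differential equation with polynomial coefficients if and only if it is a multiple of $\psi_*$ and
$\varphi/\pi$ is rational.}
\smallskip

These are the finite superpositions of \cite{S20,S21}. In particular, no $\psi_j$ is a finite linear
combination of canonical coherent states or of parabolic cylinder functions.

\section{Conclusion}

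We have solved the equation for the coherent states related to the Fourier transformation outside the
Hilbert space. On the real axis it has no new solutions. Without boundary conditions its solution space
is infinite-dimensional. It is generated by the coherent state and one new function $\psi_0$, whose
images under the half-turns of the phase plane, combined with the reflection of $x$, give all $\psi_j$.
Along the way we have expanded every solution of the periodic equation \eqref{DDE} which is holomorphic
in a horizontal strip.

The completeness statement (II) concerns functions with analytic evolution, for which $U_\varphi$ is
uniquely defined. We do not claim that the mere existence of the limit in \eqref{FourierEq} forces a
solution to be of this kind. It would also be interesting to find the analogue of \eqref{general} for the
coherent states of the self-similar potentials \cite{S95}.

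\end{document}
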